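\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
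\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title{On the sharp time scale of the large deviation principle\\ for 1d cubic NLS, and the rate function beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large deviations of the space-time supremum of the weakly nonlinear cubic NLS on the circle, on time intervals $[0,T]$ of every length, for Gaussian data with Fourier coefficients of size $\jb{n}^{-1/2-\theta}$. Fan and Ye proved that waves of height $z_0\epsilon^{-1/2}$ obey the Gaussian rate function when $T\approx\epsilon^{-1}$. For $0<\theta<\frac12$ we show that this remains true if and only if $\ln(e+T)=o(\epsilon^{-1/(1-2\theta)})$. At the threshold the rate function is a shifted parabola, and we compute the shift. For $\theta=\frac12$ the threshold is doubly exponential. The result covers both signs of the nonlinearity and all heights $1\ll\lambda\ll\epsilon^{-1}$.
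\end{abstract}

\section{Introduction}
\subsection{Statement of results}
We study the equation
\begin{equation}\label{eq:main}
iu_t+\Delta u=\mu|u|^2u,\qquad \mu=\pm\epsilon^2,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
with $\epsilon>0$ small, and with initial data
\begin{equation}\label{eq:data}
u_0(x)=\sum_{n\in\Z}c_ng_ne^{inx},\qquad c_n=\jb{n}^{-a},\qquad a=\tfrac12+\theta,\quad\theta>0.
\end{equation}
Here $\jb{n}=(1+n^2)^{1/2}$, and the $g_n$ are independent standard complex Gaussians, $\EE|g_n|^2=1$. The solution is almost surely global by \cite{B93}. Put
\[
\sigma^2=\sum_nc_n^2,\qquad U_T=\|u\|_{L^\infty_{t,x}([0,T]\times\T)},\qquad
\psi(r)=\ln\Big(\frac1{2\pi}\int_0^{2\pi}e^{r\cos\phi}\,d\phi\Big).
\]
For $1\le L\le\infty$ define
\begin{equation}\label{eq:m}
m_\theta(L)=
\begin{cases}
\gamma_\theta L^{\frac12-\theta},&0<\theta<\frac12,\\
\sqrt\pi\,\ln L,&\theta=\frac12,\\
0,&\theta>\frac12,
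\end{cases}
\end{equation}
where
\begin{equation}\label{eq:gamma}
\gamma_\theta=\frac{B_\theta^{\,a}}{a^a(1-a)^{1-a}},\qquad
B_\theta=\frac2a\,\Gamma\Big(1+\frac1{2a}\Big)\int_0^\infty\frac{\psi(r)}{r^{1+1/a}}\,dr .
\end{equation}

\begin{thm}\label{thm:main}
Fix $\theta>0$ and a sign in \eqref{eq:main}. Let $\lambda=\lambda_\epsilon$ satisfy $\lambda\to\infty$ and $\epsilon\lambda\to0$ as $\epsilon\to0^+$. Then, uniformly in $T\in(0,\infty]$,
\begin{equation}\label{eq:ldp}
\ln\PP(U_T>\lambda)=-\frac{\big(\lambda-m_\theta(\ln(e+\epsilon^2T))\big)_+^2}{\sigma^2}+o(\lambda^2).
\end{equation}
\end{thm}

The choice $\lambda=z_0\epsilon^{-1/2}$ gives the exact range of validity of the main theorem of Fan and Ye \cite{FY}, which is \eqref{eq:gaussianrate} below for $T_\epsilon\approx\epsilon^{-1}$ and $\mu=\epsilon^2$.

\begin{cor}\label{cor:main}
Let $z_0>0$ and $T_\epsilon\in(0,\infty]$. The relation
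\begin{equation}\label{eq:gaussianrate}
\lim_{\epsilon\to0^+}\epsilon\ln\PP\big(U_{T_\epsilon}>z_0\epsilon^{-\frac12}\big)=-\frac{z_0^2}{\sigma^2}
\end{equation}
holds
\begin{itemize}
\item for $0<\theta<\frac12$, if and only if $\ln(e+T_\epsilon)=o(\epsilon^{-1/(1-2\theta)})$;
\item for $\theta=\frac12$, if and only if $\ln\ln(e+T_\epsilon)=o(\epsilon^{-1/2})$;
\item for $\theta>\frac12$, always.
\end{itemize}
Let $b>0$. If $\theta<\frac12$ and $T_\epsilon=\exp(b\,\epsilon^{-1/(1-2\theta)})$, the limit equals $-(z_0-\gamma_\theta b^{\frac12-\theta})_+^2/\sigma^2$. If $\theta=\frac12$ and $T_\epsilon=\exp\exp(b\,\epsilon^{-1/2})$, it equals $-(z_0-\sqrt\pi\,b)_+^2/\sigma^2$.
\end{cor}

\begin{rem}
At the threshold, $m_\theta$ is the typical value of $U_T$, by Lemmas \ref{lem:error} and \ref{lem:lln} below. This determines the waiting time for a rogue wave. For instance, if $\theta<\frac12$ and $\tau_\epsilon=\inf\{t\ge0:\|u(t)\|_{L^\infty}>z_0\epsilon^{-1/2}\}$, then
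\[
\epsilon^{1/(1-2\theta)}\ln\tau_\epsilon\to(z_0/\gamma_\theta)^{2/(1-2\theta)}\quad\text{in probability.}
\]
\end{rem}

\begin{rem}
The substance of Theorem \ref{thm:main} is the range $\theta\le\frac12$, where the Fourier coefficients are not summable. The case $\theta>\frac12$ follows quickly from estimates of Maspero \cite{Ma} and is included for completeness. The condition $\epsilon\lambda\to0$ says that the wave is still weakly nonlinear. We make no claim about heights $\lambda\gtrsim\epsilon^{-1}$.
\end{rem}

\subsection{Background and motivation}
The large deviation approach to rogue waves was proposed by Dematteis, Grafke and Vanden-Eijnden \cite{DGV}. Garrido, Grande, Kurianski and Staffilani \cite{GGKS} proved the Gaussian rate for \eqref{eq:main} at a fixed time $t\lesssim\epsilon^{-1}$, for exponentially decaying $c_n$. Liang and Wang \cite{LW} treated summable coefficients. Fan and Ye \cite{FY} reached every $\theta>0$ and included the supremum in time. These proofs compare $u$ with a resonant approximation through Gronwall's inequality, and they stop at times of order $\epsilon^{-1}|\ln\epsilon|$. Longer times are posed as a question in \cite{FY}, where it is also observed that the approximation itself satisfies \eqref{eq:gaussianrate} for $T_\epsilon=e^{o(1/\epsilon)}$.

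Long times have been reached for other models. Berti, Grande, Maspero and Staffilani \cite{BGMS} treat gravity water waves. Berforini D'Aquino and Grande \cite{BDG} prove the Gaussian rate for KdV with smooth data at any fixed time of polynomial size, and they expect their method to apply to NLS. For spatially quasi-periodic focusing NLS, Xu and Li \cite{XL} show that the Gaussian rate can fail already at a logarithmic multiple of the critical time. Their mechanism uses arbitrarily small spatial frequencies and is not available on $\T$.

The mechanism behind \eqref{eq:ldp} is the following. The free flow is periodic in time, so for it nothing new happens after $t=2\pi$. The nonlinearity makes the frequencies rationally independent. During a time $T$ the solution then samples about $\epsilon^2T=e^L$ essentially independent configurations of phases, while the moduli of its Fourier coefficients stay almost frozen. The best configuration aligns about $L$ modes and produces the height $m_\theta(L)$ at no cost in probability. The remaining height comes from large low modes, at the Gaussian cost. Since the moduli are not resampled, the threshold lies far beyond the time $e^{o(1/\epsilon)}$ that a union bound over Gaussian tails would give.

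The proof has three main parts.
\begin{itemize}
\item We identify a norm $N_L$ of the initial data which predicts $U_T$, and we compute its large deviations.
\item We bound $U_T$ from above by $N_L(u_0)$, using a quasi-invariance estimate which is uniform in time.
\item We bound $U_T$ from below by $N_L(u_0)$, using a second moment argument on the invariant tori. The number of modes involved is unbounded, so we need the action-to-frequency map to be nondegenerate uniformly in the dimension.
\end{itemize}

Several ingredients are taken from earlier work. We rely on the Birkhoff coordinates of Gr\'ebert--Kappeler \cite{GK} and Maspero \cite{Ma}, and on the conservation laws of Killip--Visan--Zhang \cite{KVZ}. Quasi-invariance of the law of $u_0$ is due to Forlano and Seong \cite{FS}, and we express the density in the manner of Debussche and Tsutsumi \cite{DT}. Conserved quantities of fractional order were used for a similar purpose by Tzvetkov \cite{Tz} for the Benjamin--Ono equation. The Hamiltonian as a function of small actions was studied by Korotyaev \cite{Ko}. For the analyticity of its nonlinear part on $\ell^2$ see Molnar \cite{Mo}, and \cite{KMMT} for KdV; we include a short proof of the form that we need. The norm $N_L$ is an exact version of the interpolation norm used by Montgomery-Smith \cite{MS} for Rademacher sums, and the integral in \eqref{eq:gamma} also appears in the study of extreme values of the zeta function \cite{La}. The space-time grids and the integration by parts in time follow \cite{FY,GGKS}.

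\subsection{Notation}
We identify $f=\sum f_ne^{inx}$ with the sequence $(f_n)$. We write $\|f\|_p$ for the $\ell^p$ norm of this sequence, and $\|f\|_{L^p}$ for the Lebesgue norm with respect to $dx/2\pi$. Thus $\|f\|_{L^2}=\|f\|_2$ and $\|f\|_{L^\infty}\le\|f\|_1$. Also $\|f\|_{H^r}=\|\jb{n}^rf_n\|_2$, and $P_{\le J}$, $P_{>J}$, etc.\ are sharp Fourier projections. We fix
\[
s=\tfrac34\theta ,
\]
so that $\EE\|u_0\|_{H^s}^2<\infty$. The flow of \eqref{eq:main} is $S_t$, and
\[
\|f\|_{\lin}=\sup_{t\in\R}\|e^{it\Delta}f\|_{L^\infty}.
\]
Since the $L^\infty$ norm is lower semicontinuous on $L^2$, we have $U_T=\sup_{0\le t\le T}\|S_tu_0\|_{L^\infty}$. The normalized Haar measure of $\cA\subset\T^d$ is $|\cA|$, and $\sinc y=\sin y/y$. Constants may depend on $\theta$.

\section{Preliminary}
\subsection{The $L^2$ theory}
We use the following consequences of Bourgain's theory \cite{B93,B94}, valid for both signs. The maps $S_t$ form a continuous group of homeomorphisms of $L^2$. They preserve the $L^2$ norm and every $H^r$, $r\ge0$. Moreover
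\begin{equation}\label{eq:L4}
\|S_tf\|_{L^4_{t,x}([t_0,t_0+1]\times\T)}\lesssim\|f\|_2\qquad\text{if }\epsilon\|f\|_2\le1 .
\end{equation}
Let $f\in H^s$ with $s\le1$, let $u=S_tf$, and let $v^J$ solve
\begin{equation}\label{eq:galerkin}
i\partial_tv^J+\Delta v^J=\mu P_{\le J}(|v^J|^2v^J),\qquad v^J(0)=P_{\le J}f .
\end{equation}
On bounded time intervals, $v^J$ is bounded in $X^{s,b}$ and converges to $u$ in $X^{0,b}$, for some $b>\frac12$. The $L^6$ Strichartz estimate gives $X^{r',b}\subset L^6_tW_x^{r,6}$ for $r<r'$. By interpolation and the fractional Leibniz rule, for $0\le r<s$ and on bounded time intervals,
\begin{equation}\label{eq:convergence}
v^J\to u\ \text{ in }C_tH^r,\qquad P_{\le J}(|v^J|^2v^J)\to|u|^2u\ \text{ in }L^2_tH^r .
\end{equation}

\subsection{Gaussian estimates}
For a deterministic nonzero $h\in\ell^2$ and $y\ge0$,
\begin{equation}\label{eq:rayleigh}
\PP\Big(\Big|\sum h_ng_n\Big|>y\Big)=e^{-y^2/\|h\|_2^2}.
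\end{equation}
The Fej\'er means of $u_0$ at $x=0$ are bounded by $\|u_0\|_{L^\infty}$, and their variances tend to $\sigma^2$. Hence
\begin{equation}\label{eq:timezero}
\PP(U_T>\lambda)\ge e^{-\lambda^2/\sigma^2}\qquad\text{for all }T>0 .
\end{equation}
We also use Gaussian concentration \cite{Le}. Let $N$ be a lower semicontinuous seminorm on $L^2$, possibly taking the value $\infty$, with $\EE N(u_0)<\infty$ and $N((c_nh_n)_n)\le\varsigma\|h\|_2$ for all $h$. Then
\begin{equation}\label{eq:concentration}
\PP\big(|N(u_0)-\EE N(u_0)|>y\big)\le2e^{-y^2/\varsigma^2}.
\end{equation}
If $N\le\|\cdot\|_1$, one can take $\varsigma=\sigma$.

\subsection{Integrability}
We quote three results, rescaled to our torus. In the first two, $\mu=1$, and the equation is $i\dot f_n=\partial H/\partial\bar f_n$ with $H(f)=\sum n^2|f_n|^2+\frac12\|f\|_{L^4}^4$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{Ma}}]\label{thm:maspero}
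Near $0\in\ell^2$ there is a real analytic canonical map $\Phi$, with inverse $\Psi$, which has the following properties.

(a) Let $G$ be $\Phi-\id$ or $\Psi-\id$, and let $X$ be $\ell^1$ or $H^r$, $r\ge0$. Then $G$ extends holomorphically to a ball around $0$ in the complexification of $X$, where $\|G(f)\|_X\le C\|f\|_X^3$. On the intersection of $H^1$ with a small complexified $\ell^2$ ball, $G$ is analytic with values in $H^1$, and $\|G(f)\|_{H^1}\le C\|f\|_2^2\|f\|_{H^1}$.

(b) On $H^1$, the integrals of motion, in particular $H$, are real analytic functions of the actions $I_n=|\Phi(f)_n|^2$, and $\|f\|_2^2=\sum I_n$.
\end{thm}

Next we recall the classical description of the actions by the quasimomentum; see \cite{Ko,GK}. Let $f\in H^1$ be a finite gap potential and $\varphi(x)=\sqrt2\,\pi f(2\pi x)$. Let $\mathsf k$ be the quasimomentum of the self-adjoint Zakharov--Shabat operator with the $1$-periodic potential $\varphi$. The function $\mathsf v=\im\mathsf k(\cdot+i0)\ge0$ is H\"older continuous and vanishes outside the spectral gaps $G_n$. One has $\re\mathsf k=\pi n$ on $G_n$, and
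\[
\mathsf k(\xi)=\xi+\frac1\pi\int_\R\frac{\mathsf v(y)}{y-\xi}\,dy,\qquad
\int_0^1(|\varphi'|^2+|\varphi|^4)\,dx=\frac8\pi\int_\R y^2\mathsf v(y)\,dy .
\]
The $n$th action of $\varphi$ is $\frac2\pi\int_{G_n}\mathsf v$. If $\|f\|_2$ is small, then $G_n$ lies within $\pi/8$ of $\pi n$ for every $n$. Put $d\nu_n(x)=\pi^{-2}(\mathsf v1_{G_n})(\pi(n+x))\,dx$. These measures are supported in $[-\frac18,\frac18]$, and the identities above become
\begin{equation}\label{eq:equilibrium}
x=\sum_l\mathrm{p.v.}\!\int\frac{d\nu_l(y)}{n-l+x-y}\quad\text{for $\nu_n$-a.e. }x,\qquad
H(f)=\sum_n\int(n+x)^2\,d\nu_n(x).
\end{equation}
The $n$th action of $f$ is $A_n(f)=\nu_n(\R)$. By \cite{GK}, $A_n$ is a real analytic integral of motion on $L^2$, its Hamiltonian flow is $2\pi$-periodic, and $A_n=|f_n|^2+O(\|f\|_2^3)$. (Depending on conventions one relabels $n\to-n$, which affects nothing below.)

Finally, for $\kappa\ge\frac12$ let $\Xi_f=(\kappa-\partial)^{-1/2}f(\kappa+\partial)^{-1}\bar f(\kappa-\partial)^{-1/2}$.

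\begin{thm}[{\cite[Proposition 4.3]{KVZ}}]\label{thm:kvz}
Let $u$ be a smooth solution of \eqref{eq:main}, with either sign, such that $\epsilon\|u(0)\|_2$ is below a small absolute constant. Then for every $\kappa\ge\frac12$ the following series converges and is independent of time:
\[
\alpha(\kappa;u)=\re\sum_{j\ge1}\frac{(-\mu/2)^{j-1}}{j}\tr(\Xi_u^j).
\]
\end{thm}

\section{An overview of the proof}
For $L\ge1$ and $f\in\ell^2$ define
\begin{equation}\label{eq:NL}
N_L(f)=\inf_{\beta>0}\frac1\beta\Big(L+\sum_n\psi(\beta|f_n|)\Big).
\end{equation}
If the $\phi_n$ are independent uniform angles, then $N_L(f)$ is essentially the level which $\sum|f_n|\cos\phi_n$ exceeds with probability $e^{-L}$.

The main case of Theorem \ref{thm:main} is the \emph{critical regime}. By this we mean that $\theta\le\frac12$ and that, along a sequence $\epsilon\to0$,
\begin{equation}\label{eq:regime}
\lambda\to\infty,\qquad\epsilon\lambda\to0,\qquad T=\epsilon^{-2}e^L,\qquad m_\theta(L)/\lambda\to z_*\in(0,\infty).
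\end{equation}
Since $\theta>0$, in this regime
\begin{equation}\label{eq:separation}
\lambda^2=o(L),\qquad L^{\frac12-\theta}=O(\lambda).
\end{equation}
We call a sequence of events $E$ \emph{negligible} if $\lambda^{-2}\ln\PP(E)\to-\infty$. By \eqref{eq:separation}, events of probability $O(e^{-cL})$ are negligible.

The theorem rests on two lemmas.

\begin{lem}\label{lem:ldp}
In the critical regime, for every $z>0$,
\[
\lambda^{-2}\ln\PP\big(N_L(u_0)>z\lambda\big)\to-\frac{(z-z_*)_+^2}{\sigma^2}.
\]
\end{lem}

\begin{lem}\label{lem:error}
In the critical regime, the event $\{|U_T-N_L(u_0)|>\delta_0\lambda\}$ is negligible for every $\delta_0>0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\theta\le\frac12$, assuming Lemmas \ref{lem:ldp} and \ref{lem:error}]
Take any sequence $\epsilon\to0$ and any times $T=T_\epsilon$. After passing to a subsequence, $m_\theta(\ln(e+\epsilon^2T))/\lambda$ has a limit $z_*\in[0,\infty]$. We must show that $\lambda^{-2}\ln\PP(U_T>\lambda)\to-(1-z_*)_+^2/\sigma^2$.

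If $0<z_*<\infty$, we are in the critical regime. By Lemma \ref{lem:error}, $\PP(U_T>\lambda)$ lies between the two numbers $\PP(N_L(u_0)>(1\pm\delta_0)\lambda)$, up to the probability of a negligible event. Apply Lemma \ref{lem:ldp} and let $\delta_0\to0$.

For the other cases fix $z'\in(0,\infty)$, define $L'$ by $m_\theta(L')=z'\lambda$, and put $T'=\epsilon^{-2}e^{L'}$. If $z_*=0$, then eventually $U_T\le U_{T'}$. The critical case with $z'\to0$ gives the upper bound, and \eqref{eq:timezero} gives the lower bound. If $z_*=\infty$, then eventually $U_T\ge U_{T'}$, and we take $z'=1$.
\end{proof}

Lemma \ref{lem:error} uses two facts about the flow. The first describes individual solutions for all time.

\begin{lem}\label{lem:birkhoff}
There are $\rho\in(0,1)$ and a function $W$, holomorphic near the origin of complex $\ell^2$ and real on real sequences, with
\begin{equation}\label{eq:W}
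W(I)=\tfrac12\sum_nI_n^2+O(\|I\|_2^3),
\end{equation}
such that the following holds for every $\mu=\pm\epsilon^2$. On the ball $\cO=\{f:\epsilon\|f\|_2<\rho\}$ there is a smooth map $f\mapsto\zeta(f)\in\ell^2$, with $\|\zeta(f)\|_2=\|f\|_2$, which has these properties.
\begin{enumerate}
\item[(i)] With $I_n(f)=|\zeta_n(f)|^2$ and $\omega_n(f)=n^2-(\partial_nW)(\mu I(f))$,
\[
\zeta_n(S_tf)=e^{-it(\omega_n(f)+2\mu\|f\|_2^2)}\zeta_n(f).
\]
\item[(ii)] In the operator norms of $\ell^2$, $\|d\zeta(f)-\id\|\le C\epsilon^2\|f\|_2^2\le\frac12$ and $\|d^2\zeta(f)\|\le C\epsilon^2\|f\|_2$.
\item[(iii)] Let $N$ be $\|\cdot\|_1$, $\|\cdot\|_{H^s}$ or $N_L$. If $\min\{N(f),N(\zeta(f))\}\le K\le\rho/\epsilon$, then
\[
N(\zeta(f)-f)\le C\epsilon^2K^3\le K .
\]
\end{enumerate}
The constants do not depend on $\epsilon$ or $L$.
\end{lem}

The norms in (iii) depend only on the moduli of the coefficients, so $N(\zeta(S_tf))$ is constant in time. Applying (iii) twice, we get
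\begin{equation}\label{eq:global}
\sup_{t\in\R}N(S_tf)\le N(f)+C\epsilon^2N(f)^3\qquad\text{if }f\in\cO,\ \epsilon N(f)\le\rho/2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\theta>\frac12$, assuming Lemma \ref{lem:birkhoff}]
Fix $\delta\in(0,1)$. By \eqref{eq:global}, for small $\epsilon$ the bound $\|u_0\|_1\le(1-\delta)\lambda$ implies $U_\infty\le\lambda$. Since $\EE\|u_0\|_1<\infty$, estimate \eqref{eq:concentration} gives $\ln\PP(U_\infty>\lambda)\le-(1-\delta)^2\lambda^2/\sigma^2+O(\lambda)$. Let $\delta\to0$ and recall \eqref{eq:timezero}.
\end{proof}

The second fact describes the law of the solution for all time.

\begin{lem}\label{lem:transport}
Let $\theta\le\frac12$. There are $c,C>0$ such that for all $0<K\le c/\epsilon$, all $t\in\R$ and all Borel sets $\cB\subset L^2$,
\[
\PP\big(\|u_0\|_{H^s}\le K,\ S_tu_0\in\cB\big)\le e^{C\epsilon^2K^4}\,\PP(u_0\in\cB).
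\]
\end{lem}

Lemma \ref{lem:ldp} is proved in Section \ref{sec:norm}. In Section \ref{sec:error} we deduce Lemma \ref{lem:error} from Lemmas \ref{lem:birkhoff} and \ref{lem:transport}, and these two are proved in Section \ref{sec:flow}.

\section{LDP for the norm $N_L$ and sums with random phases}\label{sec:norm}
\subsection{Elementary properties}
The function $e^\psi$ is the modified Bessel function of order zero. The derivatives $\psi'(r)$ and $\psi''(r)$ are the mean and the variance of $\cos\phi$ under the weight $e^{r\cos\phi}$. The power series and Laplace's method give, for $r\ge0$,
\begin{equation}\label{eq:psi}
c\min(r,r^2)\le\psi(r)\le\min(r,r^2/4),\qquad0\le\psi'\le1,\qquad0<\psi''(r)\le\frac{C}{1+r^2},
\end{equation}
and, as $r\to\infty$,
\begin{equation}\label{eq:psiinfty}
\psi(r)=r-\tfrac12\ln r+O(1),\qquad\psi'(r)=1+O(1/r).
\end{equation}

\begin{lem}\label{lem:norm}
$N_L$ is a norm on $\ell^2$ which is nondecreasing in each $|f_n|$. Moreover:
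\begin{enumerate}
\item[(a)] $N_L(f)\le\min(\|f\|_1,\sqrt L\|f\|_2)$, and $N_L\le N_{L'}\le(L'/L)N_L$ for $L\le L'$.
\item[(b)] One can write $f=f'+f''$, with disjoint supports, so that $\|f'\|_1+\sqrt L\|f''\|_2\le CN_L(f)$. In particular $\|f\|_2\le CN_L(f)$, and $\|P_{\le D}f\|_1\le C\sqrt{D/L}\,N_L(f)$ for $D\ge L$.
\item[(c)] For $\delta\in(0,1)$ there is $C_\delta$ such that, if $L'=L-C_\delta(2K+1)\ge1$, then
\[
N_L(f)\ge(1-\delta)\|P_{\le K}f\|_1+N_{L'}(P_{>K}f).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Homogeneity and monotonicity are clear. The triangle inequality follows from the convexity of $\psi$, on combining $\beta_1$ and $\beta_2$ by $1/\beta=1/\beta_1+1/\beta_2$. Part (a) follows from \eqref{eq:NL} and the upper bound for $\psi$.

For (b), given $\beta$, let $f'$ be the part of $f$ where $\beta|f_n|>1$. The expression in \eqref{eq:NL} is at least
\[
c\|f'\|_1+L/\beta+c\beta\|f''\|_2^2\ge c\|f'\|_1+2\sqrt{cL}\,\|f''\|_2 .
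\]
This shows that $N_L(f)\gtrsim\|f\|_2$, and a nearly optimal $\beta$ gives the splitting. The last claim in (b) follows by Cauchy--Schwarz. For (c), use $\psi(r)\ge(1-\delta)r-C_\delta$ on the modes $|n|\le K$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:ldp}}
We first find the typical size of the norm.

\begin{lem}\label{lem:lln}
Let $\theta\le\frac12$. As $L\to\infty$, $N_L(u_0)/m_\theta(L)\to1$ in probability, and $\EE N_L(u_0)/m_\theta(L)\to1$.
\end{lem}

\begin{proof}
By \eqref{eq:concentration}, $N_L(u_0)-\EE N_L(u_0)$ is bounded in probability. So it suffices to prove the first claim.

Let $\theta<\frac12$ and $\Lambda(\beta)=\sum\psi(\beta c_n|g_n|)$. We compare the sum of expectations with an integral, by monotonicity, and substitute $r=\beta|g_0|y^{-a}$. This gives
\[
\EE\Lambda(\beta)=2\,\EE\int_0^\infty\psi(\beta|g_0|y^{-a})\,dy+O(\beta)=B_\theta\beta^{1/a}+O(\beta),
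\]
because $\EE|g_0|^{1/a}=\Gamma(1+\frac1{2a})$. Since $\psi$ is $1$-Lipschitz, $\operatorname{Var}\Lambda(\beta)\le\sigma^2\beta^2$. As $a<1$, we get $\beta^{-1/a}\Lambda(\beta)\to B_\theta$ in probability when $\beta\to\infty$. Now
\[
L^{a-1}N_L(u_0)=\inf_{y>0}\Big(\frac1y+\frac{\Lambda(yL^a)}{yL}\Big).
\]
The second term is nonnegative and nondecreasing in $y$, and for each $y$ it converges in probability to $B_\theta y^{1/a-1}$. By monotonicity the convergence is uniform on compact subsets of $(0,\infty)$, and with probability tending to one the infimum can be restricted to a fixed such set. Hence the infimum converges in probability to $\inf_y(y^{-1}+B_\theta y^{1/a-1})=\gamma_\theta$.

Let $\theta=\frac12$. Since $\EE|g_0|=\sqrt\pi/2$, the variable $\|P_{\le K}u_0\|_1$ has mean $\sqrt\pi\ln K+O(1)$ and bounded variance. We have $N_L(u_0)\le\|P_{\le L}u_0\|_1+\sqrt L\|P_{>L}u_0\|_2$, and the last term is bounded in mean square. This is the upper bound. The lower bound follows from Lemma \ref{lem:norm}(c) with $K=\lfloor L/(4C_\delta)\rfloor$.
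\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ldp}]
We have $\EE N_L(u_0)=(z_*+o(1))\lambda$, so the upper bound follows from \eqref{eq:concentration} with $\varsigma=\sigma$.

For the lower bound fix $K$ and $\delta$, and apply Lemma \ref{lem:norm}(c). By Lemma \ref{lem:lln}, with probability tending to one,
\[
N_{L'}(P_{>K}u_0)\ge N_{L'}(u_0)-\|P_{\le K}u_0\|_1\ge(z_*-\delta)\lambda .
\]
The left side is independent of $P_{\le K}u_0$, and $\|P_{\le K}u_0\|_1\ge|\sum_{|n|\le K}c_ng_n|$. By \eqref{eq:rayleigh}, eventually
\[
\PP(N_L(u_0)>z\lambda)\ge\frac12\exp\Big(-\frac{(z-z_*+\delta)_+^2\lambda^2}{(1-\delta)^2\sum_{|n|\le K}c_n^2}\Big).
\]
Let $K\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{Two estimates for random phases}
\begin{lem}\label{lem:linear}
For $\delta\in(0,1)$ and all large $L$,
\[
\PP\big(\|u_0\|_{\lin}>(1+3\delta)N_L(u_0)+1\big)\le e^{-(1+\delta)L}.
\]
\end{lem}

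\begin{proof}
Suppose that $f=P_{\le D}f$. Then $\re(e^{i\phi}e^{it\Delta}f(x))$ is a trigonometric polynomial in $(\phi,t,x)$ of degrees at most $1,D^2,D$, and its maximum is $\|f\|_{\lin}$. By Bernstein's inequality there is a grid of at most $C_\delta D^3$ points, independent of $f$, on which its maximum is at least $(1+\delta/3)^{-1}\|f\|_{\lin}$.

Take $D=\lceil L^{1/\theta}\rceil$ and $f=P_{\le D}u_0$, and condition on all the $|g_n|$. At each grid point the polynomial has the law of $\sum|f_n|\cos\phi_n$ with independent uniform angles. By the exponential Chebyshev inequality and \eqref{eq:NL}, this sum exceeds $N_{(1+2\delta)L}(f)$ with probability at most $e^{-(1+2\delta)L}$. Since $(1+\delta/3)(1+2\delta)\le1+3\delta$, Lemma \ref{lem:norm}(a) gives
\[
\PP\big(\|P_{\le D}u_0\|_{\lin}>(1+3\delta)N_L(u_0)\big)\le C_\delta D^3e^{-(1+2\delta)L}.
\]

For $j\ge0$ let $f^j$ be the part of $u_0$ with $2^jD<|n|\le2^{j+1}D$. Its pointwise variance is $\sigma_j^2\lesssim(2^jD)^{-2\theta}$. A grid and \eqref{eq:rayleigh} give
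\[
\PP\big(\|f^j\|_{\lin}>2\sigma_j\sqrt{3L+3j}\big)\lesssim(2^jD)^3e^{-3L-3j}.
\]
These probabilities add up to $O(D^3e^{-3L})$. The thresholds add up to $O(D^{-\theta}\sqrt L)$, which is less than $1$ for large $L$.
\end{proof}

\begin{lem}\label{lem:cramer}
There is an absolute constant $C$ such that for all $L\ge C^2$, all $d$ and all nonzero $r\in[0,\infty)^d$,
\[
\Big|\Big\{\phi\in\T^d:\sum r_n\cos\phi_n\ge(1-CL^{-1/2})N_L(r)\Big\}\Big|\ge\tfrac12e^{-L-C\sqrt L}.
\]
\end{lem}

\begin{proof}
Let $q(y)=y\psi'(y)-\psi(y)=\int_0^yx\psi''(x)\,dx$. By \eqref{eq:psi} and \eqref{eq:psiinfty}, $q$ increases from $0$ to $\infty$, and $y^2\psi''(y)\lesssim\min(1,y^2)\lesssim q(y)$. Choose $\beta$ with $\sum q(\beta r_n)=L$. Put $X=\sum r_n\cos\phi_n$ and $\Lambda=\sum\psi(\beta r_n)$.

Under the probability measure with density $e^{\beta X-\Lambda}$, the variable $\beta X$ has mean $L+\Lambda$ and variance $\sum(\beta r_n)^2\psi''(\beta r_n)\lesssim L$. So the set where $|\beta X-L-\Lambda|\le C\sqrt L$ has probability at least $\frac12$ under this measure. On this set the density is at most $e^{L+C\sqrt L}$, and
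\[
X\ge(1-CL^{-1/2})\frac{L+\Lambda}\beta\ge(1-CL^{-1/2})N_L(r).\qedhere
\]
\end{proof}

\section{Error control}\label{sec:error}
In this section we prove Lemma \ref{lem:error}, assuming Lemmas \ref{lem:birkhoff} and \ref{lem:transport}. We work in the critical regime, with $\epsilon$ small. Fix a large $A$ and a number $\delta\in(0,\frac14)$. Constants and $o(\cdot)$ terms may depend on $A$, $\delta$ and $z_*$. Let
\[
\cG=\{f\in\cO:\ N_L(\zeta(f))\le A\lambda,\ \|\zeta(f)\|_{H^s}\le A\lambda\}.
\]
This set is invariant under the flow. Since $\epsilon\lambda\to0$, Lemma \ref{lem:birkhoff}(iii) gives, uniformly for $f\in\cG$,
\begin{equation}\label{eq:good}
N_L(f-\zeta(f))=o(\lambda),\qquad N_L(f)\le2A\lambda,\qquad\|f\|_{H^s}\le2A\lambda .
\end{equation}
It also shows that $f\in\cG$ whenever $N_L(f)$ and $\|f\|_{H^s}$ are at most $A\lambda/2$. By Lemma \ref{lem:lln} and \eqref{eq:concentration},
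\begin{equation}\label{eq:goodprob}
\PP(u_0\notin\cG)\le4e^{-cA^2\lambda^2},
\end{equation}
with $c>0$ independent of $A$. By Lemma \ref{lem:transport} and \eqref{eq:separation}, uniformly in $t$ and $\cB$,
\begin{equation}\label{eq:transport}
\PP(u_0\in\cG,\ S_tu_0\in\cB)\le e^{o(L)}\,\PP(u_0\in\cB).
\end{equation}
We will show that, on $\{u_0\in\cG\}$ and outside a negligible event,
\begin{equation}\label{eq:goal}
|U_T-N_L(u_0)|\le7A\delta\lambda .
\end{equation}
Lemma \ref{lem:error} follows from \eqref{eq:goodprob} and \eqref{eq:goal}, by taking $\delta<\delta_0/(7A)$ and then letting $A\to\infty$.

\subsection{The upper bound in \eqref{eq:goal}}
On short intervals we compare with the free flow. The comparison is deterministic.

\begin{lem}\label{lem:short}
If $\epsilon\|f\|_2\le1$ and $t\ge0$, then
\[
\big\|e^{2i\mu t\|f\|_2^2}S_tf-e^{it\Delta}f\big\|_1\le C\epsilon^2(1+t)\|f\|_2^3 .
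\]
\end{lem}

\begin{proof}
By continuity of the flow and Fatou's lemma we may assume that $f$ is smooth. Let $u=S_tf$ and $v_n=e^{it(n^2+2\mu\|f\|_2^2)}u_n$. Then
\begin{equation}\label{eq:v}
i\dot v_n=-\mu|v_n|^2v_n+\mu\sum_{\substack{n_1-n_2+n_3=n\\ n_2\ne n_1,n_3}}v_{n_1}\bar v_{n_2}v_{n_3}\,e^{2it(n_1-n_2)(n_3-n_2)}.
\end{equation}
The first term has $\ell^1$ norm at most $\epsilon^2\|f\|_2^3$. Also $|\dot v_n|=\epsilon^2|(|u|^2u-2\|f\|_2^2u)_n|$. By the Hausdorff--Young inequality, $\|\dot v\|_4\le3\epsilon^2\|u\|_{L^4}^3$, and so \eqref{eq:L4} gives
\[
\int_0^t\|\dot v\|_4\,d\tau\lesssim\epsilon^2(1+t)\|f\|_2^3 .
\]
Convolution with $1_{n\ne0}/|n|$ maps $\ell^2$ to $\ell^{5/2}$ and $\ell^4$ to $\ell^5$. H\"older's inequality in $n_2$, with exponents $5,\frac52,\frac52$, therefore gives
\[
\sum_{n_2}\sum_{n_1,n_3\ne n_2}\frac{|h^1_{n_1}h^2_{n_2}h^3_{n_3}|}{|n_1-n_2||n_3-n_2|}\lesssim\|h^i\|_4\prod_{j\ne i}\|h^j\|_2,\qquad i=1,2,3 .
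\]
Integrate the last term of \eqref{eq:v} by parts in time. In $\ell^1$, the boundary terms are $O(\epsilon^2\|f\|_2^3)$, and the terms containing $\dot v$ are $O(\epsilon^4(1+t)\|f\|_2^5)$. This bounds $\|v(t)-v(0)\|_1$ as claimed.
\end{proof}

Let $\tau=\epsilon^{-2}\lambda^{-3}$ and $\cB=\{f:\|f\|_{\lin}>(1+3\delta)N_L(f)+1\}$. There are at most $1+\lambda^3e^L$ multiples $j\tau$ in $[0,T]$. By \eqref{eq:transport} and Lemma \ref{lem:linear},
\[
\PP\big(u_0\in\cG,\ S_{j\tau}u_0\in\cB\text{ for some }j\tau\in[0,T]\big)\le(1+\lambda^3e^L)\,e^{o(L)}e^{-(1+\delta)L}=e^{-\delta L+o(L)}.
\]
So this event is negligible. Suppose that $u_0\in\cG$ and that it does not occur. Apply Lemma \ref{lem:short} on each interval $[j\tau,(j+1)\tau]$. The error is $O(\epsilon^2\lambda^3+1)=o(\lambda)$. By \eqref{eq:good} and the conservation of $N_L(\zeta)$, we have $N_L(S_{j\tau}u_0)=N_L(u_0)+o(\lambda)$. Hence
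\[
U_T\le(1+3\delta)N_L(u_0)+o(\lambda)\le N_L(u_0)+7A\delta\lambda .
\]

\subsection{The lower bound in \eqref{eq:goal}}
\subsubsection*{Step 1: reduction to $O(L)$ angles}
Let $D=\lceil RL\rceil$, where $R\ge1$ is a constant, and let $\chi_n=(1-|n|/D)_+$ be the Fej\'er multiplier. Since $a\le1$, we have $(1-\chi_n)c_n\le D^{-a}$ and $\EE\|(1-\chi)u_0\|_2\lesssim D^{-\theta}$. By \eqref{eq:concentration}, $\|(1-\chi)u_0\|_2\le CD^{-\theta}$ outside an event of probability $2e^{-D}$, which is negligible. By Lemma \ref{lem:norm}(a) and \eqref{eq:separation}, we can fix $R$ so large that outside this event
\begin{equation}\label{eq:tail}
N_L((1-\chi)u_0)\le CR^{-\theta}L^{\frac12-\theta}\le\delta\lambda .
\end{equation}

Put $\eta=e^{-\lambda\sqrt L}$ and
\[
\cG'=\{f\in\cG:\ |\zeta_n(f)|\ge\eta\text{ for all }|n|<D\}.
\]
This set is again invariant. If $f,f'\in\cO$ differ only in the $n$th coefficient, then Lemma \ref{lem:birkhoff}(ii) gives $|\zeta_n(f)-\zeta_n(f')|\ge\frac12|f_n-f_n'|$. So, once the other coefficients are fixed, the condition $|\zeta_n|<\eta$ confines $f_n$ to a disc of radius $4\eta$. Hence
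\[
\PP(u_0\in\cG\setminus\cG')\le\sum_{|n|<D}16\eta^2c_n^{-2}\lesssim D^3\eta^2 .
\]
This event is negligible, by \eqref{eq:separation}.

Let $d=2D-1$. For $f\in\cO$ write $r(f)=(\chi_n|\zeta_n(f)|)_{|n|<D}$ and $\omega(f)=(\omega_n(f))_{|n|<D}$. Define the closed set of bad angles
\[
\cF(f)=\Big\{\phi\in\T^d:\ \max_{0\le t\le T}\Big|\sum_{|n|<D}r_n(f)e^{i(\phi_n-t\omega_n(f))}\Big|\le(1-2\delta)N_L(r(f))-3\Big\}.
\]
For $f\in\cG'$ let $\phi(f)=(\arg\zeta_n(f))_{|n|<D}$, and put $\cE=\{f\in\cG':\phi(f)\in\cF(f)\}$. We claim that
\begin{equation}\label{eq:claim}
\PP(u_0\in\cE)\le e^{-\delta L+o(L)}.
\end{equation}

Let us check that this suffices. Suppose that $u_0\in\cG'\setminus\cE$ and that \eqref{eq:tail} holds. The Fej\'er kernel has $L^1$ norm one. By \eqref{eq:good} and Lemma \ref{lem:norm}(b), uniformly in $t$,
\[
\|S_tu_0\|_{L^\infty}\ge\Big|\sum\chi_n(S_tu_0)_n\Big|\ge\Big|\sum\chi_n\zeta_n(S_tu_0)\Big|-o(\lambda).
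\]
By Lemma \ref{lem:birkhoff}(i) and the definition of $\cE$, it follows that $U_T\ge(1-2\delta)N_L(r(u_0))-o(\lambda)$. Moreover
\[
A\lambda\ge N_L(r(u_0))\ge N_L(\chi u_0)-o(\lambda)\ge N_L(u_0)-\delta\lambda-o(\lambda).
\]
Thus $U_T\ge N_L(u_0)-7A\delta\lambda$. It remains to prove \eqref{eq:claim}.

\subsubsection*{Step 2: the frequencies are rarely resonant}
Let $J=\lceil\eta^{-2/s}\rceil$ and $h=J^{-4}$. By \eqref{eq:separation}, the numbers $\eta^{-1}$, $J$ and $h^{-1}$ are all $e^{o(L)}$. Partition the range of $P_{\le J}$, which is $\R^{4J+2}$, into cubes of side $h$. A \emph{cell} is a set of $f$ for which $P_{\le J}f$ ranges over one cube and $P_{>J}f$ is fixed. Its diameter in $\ell^2$ is $O(J^{-7/2})=O(\eta^7)$. We write $\EE_Q$ for the expectation given that $u_0$ lies in the cell $Q$, that is, for the normalized Gaussian integral over the cube.

Let $Q$ be a cell which contains a point $f^*\in\cG'$. Then $\|f\|_2=O(\lambda)$ on $Q$, so $Q\subset\cO$. The exponent $\sum_{|n|\le J}c_n^{-2}|f_n|^2$ varies on $Q$ by $O(J^2\lambda J^{-7/2})=o(1)$. So the conditional density is at most twice the uniform one. We show that, uniformly in such $Q$ and in $k\in\Z^d\setminus\{0\}$,
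\begin{equation}\label{eq:sinc}
\EE_Q\,\sinc^2\big(\tfrac12T\,k\cdot\omega(u_0)\big)\le e^{-L+o(L)}.
\end{equation}

Extend $k$ by zero to $\Z$, and let $\Theta(f)=\mu^{-1}k\cdot\omega(f)$. Then
\[
d\Theta(f)\xi=-2\re\langle d\zeta(f)\xi,V(f)\rangle,\qquad V_n(f)=\big(W''(\mu I(f))k\big)_n\,\zeta_n(f).
\]
By Lemma \ref{lem:birkhoff}(ii), the map $I:\cO\to\ell^2$ satisfies $\|dI\|\lesssim\|f\|_2$ and $\|d^2I\|\lesssim1$. Since $d^2\Theta=-W''[k,d^2I]-\mu W'''[k,dI,dI]$, we get $\|d^2\Theta\|\lesssim\|k\|_2$ on $Q$.

By \eqref{eq:W} and Cauchy's estimates, $W''(\mu I(f^*))=\id+o(1)$ as an operator on $\ell^2$. So $V=V(f^*)$ satisfies
\[
\|V\|_2\ge\|P_{<D}V\|_2\ge\tfrac12\eta\|k\|_2,\qquad
\|P_{>J}V\|_2\le2\|k\|_2J^{-s}A\lambda=o(\eta)\|k\|_2 .
\]
Take the unit vector $\xi=-P_{\le J}V/\|P_{\le J}V\|_2$. As $d\zeta(f^*)=\id+o(1)$, we have $d\Theta(f^*)\xi=(2+o(1))\|V\|_2$. The bounds on $d^2\Theta$ and on the diameter now give
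\begin{equation}\label{eq:twist}
d\Theta(f)\xi\ge\tfrac12\eta\|k\|_2\ge\tfrac12\eta\qquad\text{for all }f\in Q .
\end{equation}
Note that $T\,k\cdot\omega=\pm e^L\Theta$. By \eqref{eq:twist}, the integral of $\sinc^2(\frac12Tk\cdot\omega)$ over any segment of $Q$ parallel to $\xi$ is $O(\eta^{-1}e^{-L})$. The projection of the cube along $\xi$ has volume at most $\sqrt{4J+2}\,h^{4J+1}$, and the cube has volume $h^{4J+2}$. So the left side of \eqref{eq:sinc} is $O(\sqrt J\,h^{-1}\eta^{-1}e^{-L})$, which proves \eqref{eq:sinc}.

It also follows from \eqref{eq:twist} that $k\cdot\omega\ne0$ almost everywhere on $Q$. Hence the components of $\omega(u_0)$ are rationally independent almost surely on $\{u_0\in\cG'\}$.

\subsubsection*{Step 3: most angles are good}
Keep $Q$ and $f^*$ as above, and let $r^*=r(f^*)$. Put
\[
\cA=\Big\{\phi\in\T^d:\sum r^*_n\cos\phi_n\ge(1-2\delta)N_L(r^*)\Big\}.
\]
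Apply Lemma \ref{lem:cramer} with $(1-\delta)L$ in place of $L$. Since $N_{(1-\delta)L}\ge(1-\delta)N_L$, we get $|\cA|\ge e^{-(1-\delta)L-o(L)}$.

For $f\in Q$ we have $\|r(f)-r^*\|_1\le1$, and hence $|N_L(r(f))-N_L(r^*)|\le1$. So the function
\[
Z_f(\phi)=\frac1T\int_0^T1_\cA(\phi-t\omega(f))\,dt
\]
vanishes on $\cF(f)$. Its mean over $\T^d$ is $|\cA|$. By Chebyshev's inequality and Parseval's identity,
\[
|\cF(f)|\le|\cA|^{-2}\sum_{k\ne0}|\widehat{1_\cA}(k)|^2\sinc^2\big(\tfrac12T\,k\cdot\omega(f)\big).
\]
The set $\cA$ is the same for all $f\in Q$, and $\sum_k|\widehat{1_\cA}(k)|^2=|\cA|$. So \eqref{eq:sinc} gives $\EE_Q|\cF(u_0)|\le|\cA|^{-1}e^{-L+o(L)}$. This holds uniformly over all cells that meet $\cG'$. Therefore
\begin{equation}\label{eq:haar}
\EE\big[1_{\cG'}(u_0)\,|\cF(u_0)|\big]\le e^{-\delta L+o(L)}.
\end{equation}

\subsubsection*{Step 4: the actual angles are good}
The angles $\phi(u_0)$ need not be independent of the actions. We use the flow to average them. Apply \eqref{eq:transport} at time $-t$ to the set $S_{-t}\cE$. This gives, uniformly in $t$,
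\[
\PP(u_0\in\cE)\le e^{o(L)}\,\PP(S_tu_0\in\cE).
\]
The set $\cF(f)$ depends only on the actions of $f$, and it is invariant under a common rotation of all the angles. By Lemma \ref{lem:birkhoff}(i), $S_tf\in\cE$ if and only if $f\in\cG'$ and $\phi(f)-t\omega(f)\in\cF(f)$. If $\omega(f)$ is rationally independent, then Weyl's equidistribution theorem, applied to the closed set $\cF(f)$, gives
\[
\limsup_{t_1\to\infty}\frac1{t_1}\int_0^{t_1}1_\cE(S_tf)\,dt\le1_{\cG'}(f)\,|\cF(f)| .
\]
Average over $t\in[0,t_1]$, and let $t_1\to\infty$ with $\epsilon$ fixed. By Step 2 and the reverse Fatou lemma,
\[
\PP(u_0\in\cE)\le e^{o(L)}\,\EE\big[1_{\cG'}(u_0)\,|\cF(u_0)|\big].
\]
Together with \eqref{eq:haar}, this proves \eqref{eq:claim}, and with it Lemma \ref{lem:error}. \qed

\section{Estimates for the flow which are uniform in time}\label{sec:flow}
\subsection{Proof of Lemma \ref{lem:birkhoff}}
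\subsubsection*{Step 1: the Hamiltonian for $\mu=1$}
The actions $I_n$ of Theorem \ref{thm:maspero} coincide with the spectral actions $A_n$. Indeed, $A_n$ is a function of $I$ by Theorem \ref{thm:maspero}(b), so its flow rotates $\Phi(f)_l$ with angular velocity $\partial A_n/\partial I_l$. This flow is $2\pi$-periodic, so the velocity is an integer wherever $I_l\ne0$. By continuity it is constant, and the expansion of $A_n$ at the origin shows that it equals $\delta_{nl}$.

Let $\Phi(f)$ be small and finitely supported. Then $f\in H^1$ is a finite gap potential. Consider the moments $p_j(n)=\int x^j\,d\nu_n(x)$, so that $p_0=I$. We derive a closed system for them, in the way one derives the loop equations of a matrix model. Multiply the first identity of \eqref{eq:equilibrium} by $x^j$ and integrate against $\nu_n$. Symmetrize the term $l=n$, and expand the other terms in powers of $(y-x)/(n-l)$. For $j\ge0$ this gives
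\begin{equation}\label{eq:loop}
p_{j+1}(n)=\frac12\sum_{i+i'=j-1}p_i(n)p_{i'}(n)
+\sum_{i,i'\ge0}(-1)^i\binom{i+i'}{i}p_{j+i}(n)\sum_{l\ne n}\frac{p_{i'}(l)}{(n-l)^{i+i'+1}} .
\end{equation}
Write this system as $p=(I,0,0,\dots)+\mathcal Q(p,p)$, with $\mathcal Q$ bilinear, in the complex Banach space with norm
\[
\|p\|=\|p_0\|_2+\sum_{j\ge1}4^j\|p_j\|_1 .
\]
Convolution with $1_{n\ne0}\,n^{-q}$ has norm at most $4$ on $\ell^2$ for every integer $q\ge1$; for $q=1$ this is Hilbert's inequality. Therefore
\[
\|\mathcal Q(p,p')_{j+1}\|_1\le\frac12\sum_{i+i'=j-1}\|p_i\|_2\|p'_{i'}\|_2+4\sum_{i,i'\ge0}2^{i+i'}\|p_{j+i}\|_2\|p'_{i'}\|_2 ,
\]
and summing in $j$ gives $\|\mathcal Q(p,p')\|\le40\|p\|\|p'\|$.

By the contraction principle, for small $I$ in complex $\ell^2$ the system has a unique small solution $p[I]$. It is holomorphic in $I$, and real for real $I$. Define $W(I)=\sum_np[I]_2(n)$. One iteration of \eqref{eq:loop} gives \eqref{eq:W}. The true moments satisfy $|p_j(n)|\le8^{-j}I_n$, so that $\|p\|\le2\|f\|_2^2$. Hence they coincide with $p[I]$.

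Now multiply the first identity of \eqref{eq:equilibrium} by $2(n+x)$, integrate against $\nu_n$, sum over $n$ and symmetrize. We obtain $2\sum_n(np_1(n)+p_2(n))=(\sum_nI_n)^2$. The second identity of \eqref{eq:equilibrium} becomes
\[
H=\sum_nn^2I_n+\Big(\sum_nI_n\Big)^2-W(I).
\]
Since $\Phi$ is canonical, this proves (i) for $\mu=1$ and $\zeta=\Phi$, when $\Phi(f)$ is finitely supported.

\subsubsection*{Step 2: general $\mu$}
The map $\Phi$ is canonical and preserves the mass, so it commutes with the flow of the mass. In particular it is odd. Write $\Phi=\sum_{j\ge0}\Phi^{(j)}$, where $\Phi^{(j)}$ is homogeneous of degree $2j+1$ and $\Phi^{(0)}=\id$. Theorem \ref{thm:maspero}(a) and Cauchy's estimates give, on the complexified spaces,
\[
\|\Phi^{(j)}(f)\|_X\le C^j\|f\|_X^{2j+1}\quad(X=\ell^1,\ell^2,H^s),\qquad
\|\Phi^{(j)}(f)\|_{H^1}\le C^j\|f\|_2^{2j}\|f\|_{H^1}.
\]
The same holds for $\Psi$. For real $\mu$ put $\Phi_\mu=\sum\mu^j\Phi^{(j)}$ and $\Psi_\mu=\sum\mu^j\Psi^{(j)}$, and define $\zeta=\Phi_\mu$. For $\mu>0$ we have $\Phi_\mu(f)=\mu^{-1/2}\Phi(\mu^{1/2}f)$, and similarly for $\Psi$. So, if $\rho$ is small, $\Phi_\mu$ and $\Psi_\mu$ preserve the $\ell^2$ norm and are mutually inverse on $\cO$. These identities are analytic in $\mu$, so they also hold for $\mu<0$.

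Fix a finitely supported $\zeta$, with actions $I$. For $|\mu|\|\zeta\|_2^2<\rho^2$ consider
\[
u^\mu(t)=\Psi_\mu\Big(\big(e^{-it(n^2+2\mu\|\zeta\|_2^2-(\partial_nW)(\mu I))}\zeta_n\big)_n\Big).
\]
This is a real analytic function of $(\mu,t)$ with values in $H^1$. By Step 1 and scaling it solves \eqref{eq:main} for $\mu>0$. By analyticity it does so for $\mu<0$ too. Solutions are unique in $C_tH^1$, so (i) holds for both signs when $\zeta(f)$ is finitely supported. By continuity in $\ell^2$ it holds on all of $\cO$.

\subsubsection*{Step 3: the estimates}
Let $G$ be $\Phi_\mu-\id$ or $\Psi_\mu-\id$. For small $\rho$, summing the series and using Cauchy's estimates gives $\|dG(f)\|\lesssim\epsilon^2\|f\|_2^2$ and $\|d^2G(f)\|\lesssim\epsilon^2\|f\|_2$ on $\cO$. This proves (ii). In the same way,
\begin{equation}\label{eq:cubic}
N(G(f))\lesssim\epsilon^2N(f)^3\qquad\text{when $\epsilon N(f)$ is small,}
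\end{equation}
for $N=\|\cdot\|_1$ and $N=\|\cdot\|_{H^s}$. For $N=N_L$, split $f=f'+f''$ as in Lemma \ref{lem:norm}(b). Then
\begin{align*}
N_L(G(f))&\le\|G(f')\|_1+\sqrt L\,\|G(f)-G(f')\|_2\\
&\lesssim\epsilon^2\|f'\|_1^3+\epsilon^2\|f\|_2^2\sqrt L\,\|f''\|_2\lesssim\epsilon^2N_L(f)^3 .
\end{align*}
So \eqref{eq:cubic} holds for $N_L$, uniformly in $L$. Since $\zeta(f)-f=(\Phi_\mu-\id)(f)=-(\Psi_\mu-\id)(\zeta(f))$, part (iii) follows after decreasing $\rho$. \qed

\subsection{Proof of Lemma \ref{lem:transport}}
Let $f\in H^s$, let $u(t)=S_tf$, and let $v^J$ solve \eqref{eq:galerkin}. For a weight $w:\R\to\R$ put
\[
\cD_J(w;f)=\sum_nw(n)\big(|v^J_n(t)|^2-|v^J_n(0)|^2\big),
\]
and let $w_\infty(\xi)=\jb{\xi}^{2a}$. The lemma reduces to the deterministic estimate
\begin{equation}\label{eq:increment}
\Big|\lim_{J\to\infty}\cD_J(w_\infty;f)\Big|\le C\epsilon^2K^4\qquad\text{if }\|f\|_{H^s}\le K\le c/\epsilon ,
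\end{equation}
which includes the existence of the limit.

Indeed, let $S_t^Jf=v^J(t)+P_{>J}f$. The density of $P_{\le J}u_0$ is proportional to $\exp(-\sum w_\infty(n)|f_n|^2)$, and the flow of \eqref{eq:galerkin} preserves Lebesgue measure. Hence
\[
\EE\big[1_\cB(S_t^Ju_0)\,e^{-\cD_J(w_\infty;u_0)}\big]=\PP(u_0\in\cB).
\]
Almost surely $S^J_tu_0\to S_tu_0$ in $L^2$. So for open $\cB$ the lemma follows from \eqref{eq:increment} and Fatou's lemma. For Borel $\cB$ it follows by outer regularity of the law of $u_0$.

We turn to \eqref{eq:increment}. By \eqref{eq:global}, $\sup_\tau\|u(\tau)\|_{H^s}\lesssim K$. If $\theta=\frac12$, then $w_\infty(n)=1+n^2$, and conservation of mass and energy for \eqref{eq:galerkin} gives
\[
\cD_J(w_\infty;f)=\tfrac\mu2\big(\|v^J(0)\|_{L^4}^4-\|v^J(t)\|_{L^4}^4\big).
\]
Since $s>\frac14$ and $H^{1/4}\subset L^4$, estimate \eqref{eq:increment} follows from \eqref{eq:convergence}. From now on $\theta<\frac12$.

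\subsubsection*{Step 1: the limit exists and is continuous in the weight}
Consider $C^2$ weights with
\begin{equation}\label{eq:class}
|w''(\xi)|\le C_0\jb{\xi}^{2a-2}.
\end{equation}
For $n_1-n_2+n_3-n_4=0$ with $j=n_1-n_2\ne0$ and $l=n_3-n_2\ne0$, set
\[
M_w=\frac{w(n_1)-w(n_2)+w(n_3)-w(n_4)}{n_1^2-n_2^2+n_3^2-n_4^2}=\frac12\int_0^1\!\!\int_0^1w''(n_2+xj+yl)\,dx\,dy .
\]
Let $n^*=\max|n_i|$. We claim that $|M_w|\lesssim\jb{n^*}^{2a-2}$. If $|j|,|l|\le n^*/4$, the argument of $w''$ has modulus at least $n^*/2$. Otherwise one of the two integrals is an average over an interval of length at least $n^*/4$, and the claim follows because $-1<2a-2<0$.

In particular $|M_w|\lesssim\prod_i\jb{n_i}^{(a-1)/2}$. Define, summing over the quadruples above,
\[
\cR_w(f^1,f^2,f^3,f^4)=\sum M_w\,f^1_{n_1}\overline{f^2_{n_2}}f^3_{n_3}\overline{f^4_{n_4}} .
\]
Note that $\frac14+\frac{a-1}2=\frac\theta2$. By H\"older's inequality and $H^{1/4}\subset L^4$, the sum of the absolute values of the terms is at most $C\prod_i\|f^i\|_{H^{\theta/2}}$.

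Let $v=v^J$, and write $\cR_w(v)=\cR_w(v,v,v,v)$, which is real. By symmetrization,
\[
\frac{d}{dt}\sum w(n)|v_n|^2=-\frac\mu2\im\sum\big(w(n_1)-w(n_2)+w(n_3)-w(n_4)\big)v_{n_1}\bar v_{n_2}v_{n_3}\bar v_{n_4}.
\]
This cancels the contribution of the linear flow to $\frac\mu2\frac d{dt}\cR_w(v)$. Hence
\[
\frac d{dt}\Big(\sum w(n)|v_n|^2+\frac\mu2\cR_w(v)\Big)=2\mu^2\im\cR_w\big(P_{\le J}(|v|^2v),v,v,v\big).
\]
Since $\theta/2<s$, it follows from \eqref{eq:convergence} that $\cD_J(w;f)$ converges to
\[
\cD(w)=\frac\mu2\big(\cR_w(f)-\cR_w(u(t))\big)+2\mu^2\int_0^t\im\cR_w(|u|^2u,u,u,u)\,d\tau .
\]
By dominated convergence, $\cD(w)$ is continuous under pointwise convergence of weights that satisfy \eqref{eq:class} with a common $C_0$. If $w$ is also bounded, then $\cD(w)=\sum w(n)(|u_n(t)|^2-|f_n|^2)$.

\subsubsection*{Step 2: a bound independent of time}
Let $\kappa\ge\frac12$. Partial fractions give
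\[
\re\tr\Xi_f=\re\sum_{n,l}\frac{|f_n|^2}{(\kappa-i(l+n))(\kappa+il)}=4\pi\kappa\coth(\pi\kappa)\sum_n\frac{|f_n|^2}{4\kappa^2+n^2}.
\]
Let $\Upsilon_f=(\kappa^2-\partial^2)^{-1/4}f(\kappa^2-\partial^2)^{-1/4}$, and let $\mathfrak S_p$ denote the Schatten classes. One has directly $\|\Upsilon_f\|_{\mathfrak S_2}\lesssim\kappa^{-1/2}\|f\|_{L^2}$ and $\|\Upsilon_f\|_{\mathrm{op}}\le\kappa^{-1}\|f\|_{L^\infty}$. By interpolation, $\|\Upsilon_f\|_{\mathfrak S_4}\lesssim\kappa^{-3/4}\|f\|_{L^4}$. Use this bound and $H^{1/4}\subset L^4$ for $P_{\le\kappa}f$, and the $\mathfrak S_2$ bound for $P_{>\kappa}f$. For $0\le r\le\frac14$ we get
\[
\|\Xi_f\|_{\mathfrak S_2}\le\|\Upsilon_f\|_{\mathfrak S_4}^2\lesssim\kappa^{-1-2r}\|f\|_{H^r}^2 .
\]
Take $r=\min(s,\frac14)$, so that $r>\theta/2$. Since $|\tr\Xi^j|\le\|\Xi\|_{\mathfrak S_2}^j$ for $j\ge2$, and $\epsilon K$ is small, the terms $j\ge2$ of $\alpha(\kappa;u(\tau))$ add up to $O(\epsilon^2K^4\kappa^{-2-4r})$ for every $\tau$. Theorem \ref{thm:kvz}, with $4\kappa^2=1+y$, now gives
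\begin{equation}\label{eq:resolvent}
\Big|\sum_n\frac{|u_n(t)|^2-|f_n|^2}{1+y+n^2}\Big|\lesssim\epsilon^2K^4(1+y)^{-\frac32-2r},\qquad y\ge0 .
\end{equation}
This holds first for smooth $f$, and then for $f\in H^s$ by approximation.

Finally, consider the bounded weights
\[
w_Y(\xi)=\frac{\sin\pi a}\pi\int_0^Y\Big(1-\frac y{1+y+\xi^2}\Big)y^{a-1}\,dy .
\]
They converge pointwise to $w_\infty$ as $Y\to\infty$. They satisfy \eqref{eq:class} uniformly, because
\[
|w_Y''(\xi)|\lesssim\int_0^\infty\frac{y^a\,dy}{(1+y+\xi^2)^2}\lesssim\jb{\xi}^{2a-2}.
\]
By conservation of mass and \eqref{eq:resolvent},
\[
|\cD(w_Y)|\lesssim\epsilon^2K^4\int_0^\infty y^a(1+y)^{-\frac32-2r}\,dy .
\]
The integral converges because $2r>\theta$. Letting $Y\to\infty$ and using Step 1, we obtain \eqref{eq:increment}. This proves Lemma \ref{lem:transport} and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
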